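\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Decay of core operators vs. contact with the torus for finitely generated submodules of $H^2(\D^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how fast the singular values of the core operator decay for a class of non-algebraic submodules of $H^2(\D^2)$. If $\M$ is generated by a nonzero polynomial of degree at most $d$ in each variable and by $r$ arbitrary functions, we prove that $s_{n+3rd}(C_\M)\le C_d/n$. This sharpens to the optimal order the theorem of Wang, Zhao and Zhu that such submodules are Hilbert-Schmidt. The rate $1/n$ persists if the polynomial is replaced by a smooth function of finite type, but not by an arbitrary smooth function. For each nonzero $f$ holomorphic near the closed bidisk, we also find the exact rate of decay for the class of finitely generated submodules containing $f$.
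\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. 47A13, 47B10, 46H25

\medskip
\noindent{\bf Key Words}. Core operator, non-algebraic submodule, weak trace class, cross commutator, order of contact, Hardy space over the bidisk

\section{Introduction}

The subject of this paper is the size of the core operator of a non-algebraic submodule of the Hardy space $H^2(\D^2)$. By a submodule we mean a nonzero closed subspace $\M$ invariant under the multiplications $M_z$ and $M_w$. The submodule generated by $f_1,\ldots,f_r$ is written $[f_1,\ldots,f_r]$, and a submodule is algebraic if it has polynomial generators. Let $R_z,R_w$ be the restrictions of $M_z,M_w$ to $\M$, and let $S_z,S_w$ be their compressions to $\M^\perp$. The core operator of Guo and Yang \cite{GY} is the self-adjoint contraction
$$
C_\M=\Id_\M-R_zR_z^*-R_wR_w^*+R_zR_wR_z^*R_w^*,
$$
which we extend by zero to $\M^\perp$. For an operator $T$, put $s_n(T)=\inf\{\|T-R\|:\rank R<n\}$. Then $T$ is in the Schatten class $\Sch_q$ if $\sum s_n(T)^q<\infty$, and in the weak trace class if $s_n(T)=O(1/n)$. One calls $\M$ Hilbert-Schmidt if $C_\M\in\Sch_2$.

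Yang \cite{Ya1} showed that algebraic submodules are Hilbert-Schmidt, and conjectured the same for all finitely generated submodules. After the special cases treated in \cite{LIY,ZYL}, Wang, Zhao and Zhu obtained the following result.

\begin{thm}[{\cite[Theorem 1.7]{WZZ}}]\label{thm:WZZ}
A finitely generated submodule of $H^2(\D^2)$ which contains a nonzero polynomial is Hilbert-Schmidt.
\end{thm}

Very recently, Luo, Yang and Zu \cite[Theorems D and F]{LYZ} replaced the polynomial by any nonzero bounded function, and disproved the conjecture in general. These results stop at $\Sch_2$.

Smaller ideals have been reached under structural assumptions. For homogeneous $p$, Lu and Zu \cite{LZ} expressed the spectrum of $C_{[p]}$ by Verblunsky coefficients and decided when $C_{[p]}\in\Sch_1$. For $p=(z-w)^d$ they found the nonzero eigenvalues
\begin{equation}\label{eq:LZ}
1,\qquad \pm\frac d{d+n}\quad(n\ge1).
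\end{equation}
Compositions of this example with inner functions are treated in \cite[Appendix]{WZZ}. For distinguished $p$, Guo, Wang and Zhu \cite{GWZ} obtained the rate $1/n$ for the defect operators and commutators on $[p]^\perp$. This passes to core operators by the method of \cite[Section 4]{WZZ}. For a general polynomial, however, those defect operators are not even compact.

Our main result gives the rate $1/n$ under the hypothesis of Theorem \ref{thm:WZZ}, uniformly in the generators. By (\ref{eq:LZ}), this rate is the best possible.

\begin{thm}\label{thm:main}
Let $p$ be a nonzero polynomial of degree at most $d$ in each variable, let $f_1,\ldots,f_r\in H^2(\D^2)$ with $r\ge0$, and let $\M=[p,f_1,\ldots,f_r]$. Then
$$
s_{n+3rd}(C_\M)\le \frac{C_d}{n},\qquad n\ge1,
$$
where $C_d$ depends only on $d$. In particular, $C_\M\in\Sch_q$ for every $q>1$.
\end{thm}

In view of \cite{LYZ}, one asks how far the polynomial can be relaxed. Let $A^\infty$ be the space of holomorphic functions on $\D^2$ which are $C^\infty$ on the closure. We say that $f\in A^\infty$ is of \emph{finite type} if at each point of $\T^2$ there are $j,k\ge0$ with $\partial_z^jf\ne0$ and $\partial_w^kf\ne0$.

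\begin{thm}\label{thm:smooth}
If a finitely generated submodule $\M$ contains a function of finite type, then $s_n(C_\M)=O(1/n)$.
\end{thm}

Smoothness alone gives nothing beyond $\Sch_2$. By Example \ref{ex:smooth}, every square summable sequence of distinct numbers in $(0,1)$ occurs among the eigenvalues of $C_{[f_1,f_2]}$ for some $f_1,f_2\in A^\infty$.

Next we ask for the best rate attached to a given function. Let $f\not\equiv0$ be holomorphic on a bidisk containing $\overline{\D}^2$, with zero set $Z(f)$. A \emph{half-branch} of $f$ at $(\sigma,\tau)\in\T^2$ is a curve
$$
(\sigma e^{i\epsilon t},\tau e^{i\eta(t)})\in Z(f),\qquad 0<t<t_0,
$$
where $\epsilon=\pm1$ and $\eta(t)=ct^\alpha+\cdots$ is a convergent Puiseux series with $c\neq0$ and $\alpha>0$. Let $\beta\in[\alpha,\infty]$ be the order of vanishing of $\im\eta(t)$.

\begin{defi}
A half-branch is \emph{tangent from inside} if $\beta>\alpha$ (so that $c$ is real), and either $\epsilon c>0$ or $\im\eta(t)>0$ for small $t>0$. Put
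$$
\gamma(f)=\min\Big(1+\frac{1+\alpha}{2(\beta-\alpha)}\Big),
$$
the minimum being taken over all such half-branches. If there are none, put $\gamma(f)=\infty$.
\end{defi}

The minimum exists because, by Puiseux's theorem and compactness, only finitely many half-branches have $\beta<\infty$. This way of measuring tangency is akin to the contact order of Bickel, Pascoe and Sola \cite{BPS}.

\begin{thm}\label{thm:exact}
Let $f\not\equiv0$ be holomorphic near $\overline{\D}^2$.
\begin{itemize}
\item[(1)] If $\M$ is a finitely generated submodule containing $f$, then $s_n(C_\M)=O(n^{-\gamma})$ for every finite $\gamma\le\gamma(f)$.
\item[(2)] If $\gamma(f)<\infty$, then $f$ lies in a submodule $\M$ with at most two generators such that $s_n(C_\M)\asymp n^{-\gamma(f)}$.
\end{itemize}
\end{thm}

The rate cannot be read off from $[f]$ itself. In Example \ref{ex:values}, $C_{[f]}$ has rank one while $\gamma(f)=2$.

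\begin{cor}\label{cor:trace}
Let $f$ be as above and $q>0$. Then $C_\M\in\Sch_q$ for all finitely generated $\M\ni f$ if and only if $q\gamma(f)>1$. For $q=1$, this happens if and only if the closure of $Z(f)\cap\D^2$ meets $\T^2$ in a finite set.
\end{cor}

The quotient modules considered here need not be essentially normal. Their cross commutators nevertheless decay as in the distinguished case.

\begin{cor}\label{cor:cross}
The upper bounds in Theorems \ref{thm:main}, \ref{thm:smooth} and \ref{thm:exact} also hold for $[S_z^*,S_w]$ and $[R_z^*,R_w]$.
\end{cor}

\begin{rem}
By (\ref{eq:LZ}), $C_d\ge2d$. Our constant is much larger, and we do not know whether $C_d=O(d)$. The proofs use that $R_z,R_w$ are isometries, and they do not cover weighted Bergman modules.
\end{rem}

The proofs combine two facts about the map $x\mapsto x(\cdot,0)$ on $\M\ominus z\M$. A smooth function in $\M$ makes this map satisfy a displacement equation; for the use of such equations in bounding singular values, see Beckermann and Townsend \cite{BT}. Invariance under $w$ prevents the range of its adjoint from concentrating near the zeros of that function. Together these give local approximations of bounded rank, which we sum in the manner of Birman and Solomyak \cite{BS}.

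The paper is arranged as follows. Section 2 reduces the problem to the map just described, and Section 3 estimates it on dyadic arcs. Theorems \ref{thm:main} and \ref{thm:smooth} are proved in Section 4, and Theorem \ref{thm:exact}(1) in Section 5. Section 6 contains the examples, two of which prove Theorem \ref{thm:exact}(2).

\section{The core operator vs. the evaluation operator}

In this section, we replace $C_\M$ by an operator which can be localized on the circle. Let $m$ be normalized Lebesgue measure on $\T$, and write $|I|=m(I)$. Let $H$ be the Hardy space in the variable $w$. For $b\in L^\infty(\T)$, $T_b$ is the Toeplitz operator on $H$, and $\mathsf H_bu=bu-T_bu$ is the Hankel operator.

Submodules are invariant under $H^\infty(\D^2)$. If $G$ is a bounded outer function of one variable, there are $G_n\in H^\infty$ with $G_nG\to1$ boundedly a.e., and so
\begin{equation}\label{eq:outer}
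[Gg]=[g],\qquad g\in H^2(\D^2).
\end{equation}
In particular, factors $z-\sigma$ and $w-\tau$ with $\sigma,\tau\in\T$ may be removed from a generator. A nonzero function holomorphic near $\overline\D^2$ is of finite type once these finitely many factors are removed, and $\gamma(f)$ is unchanged. \emph{For the upper bounds, we always assume that this has been done.}

Put $W=\M\ominus z\M$ and $W'=\M\ominus w\M$. If $x\in W$, then $z^kx\perp x$ for $k\ge1$, which means that
\begin{equation}\label{eq:wander}
\|x(\lambda,\cdot)\|_H=\|x\|\quad\text{for a.e. }\lambda\in\T.
\end{equation}
Hence $\Theta(\lambda)x=x(\lambda,\cdot)$ defines a contractive analytic function on $\D$ with values in $B(W,H)$. Its strong boundary values are isometries a.e.; see \cite[Chapter V]{NF}. Define the evaluation operator
$$
Y=Y_\M:W\to L^2(\T),\qquad Yx=x(\cdot,0).
$$
For an arc $I$, let $Y_I=\mathbf 1_IY:W\to L^2(I)$. With $y(\lambda)=\Theta(\lambda)^*1$, we have
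$$
Y_I^*g=\int_Ig(\lambda)y(\lambda)\,dm(\lambda),\qquad \|y(\lambda)\|\le1,\qquad \|Y_I\|_{\Sch_2}\le|I|^{1/2}.
$$

\begin{lem}\label{lem:Psi}
Let $f\in\M$ be bounded. Then $\Psi(\lambda)=\Theta(\lambda)^*T_{f(\lambda,\cdot)}$ is the boundary function of a bounded analytic function on $\D$, and $\Theta(\lambda)\Psi(\lambda)=T_{f(\lambda,\cdot)}$ a.e. If $f\in A^\infty$, then $\Psi$ is $C^\infty$ on $\T$. If $f$ is a polynomial of degree at most $d$ in $z$, then $\Psi$ is a polynomial of degree at most $d$.
\end{lem}

\begin{proof}
For $u\in H$, the Wold decomposition gives $fu=\sum_{l\ge0}z^l\Psi_lu$, where $\Psi_lu=P_W(\bar z^lfu)$. Thus $f(\lambda,\cdot)u=\Theta(\lambda)\sum\lambda^l\Psi_lu$ a.e., and applying $\Theta(\lambda)^*$ proves the first assertion. The terms of $f$ of degree less than $l$ in $z$ do not contribute to $\Psi_l$. Hence $\|\Psi_l\|$ decreases rapidly if $f\in A^\infty$, and it vanishes for $l>d$ in the polynomial case.
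\end{proof}

The next lemma is where invariance under $w$ enters the estimate of $Y$.

\begin{lem}\label{lem:spread}
If $g\in L^2(I)$ and $x=Y_I^*g$, then
$$
\int_I|x(\lambda,w)|^2dm(\lambda)\le(4\pi|I|)^2\|g\|^2\quad\text{for a.e. }w\in\T.
$$
\end{lem}

\begin{proof}
Regard $g$ as a function of $z$ on $\T^2$, and let $P$ be the projection of $L^2(\T^2)$ onto $\M$. For a fixed $\mu\in I$,
$$
x=P_Wg=Pg-zP(\bar zg)=(1-\bar\mu z)Pg+zP\big((\bar\mu-\bar z)g\big).
$$
A function of $z$ alone is orthogonal to $w\M$, so $P$ maps it into $W'$. Now apply (\ref{eq:wander}) with the variables interchanged, and use $|z-\mu|\le2\pi|I|$ on $I$.
\end{proof}

Finite generation is needed only through the following lemma. The dimension count adapts \cite[Lemma 4.1]{WZZ} and \cite{LIY}, and the operator $F$ in the proof is Yang's fringe operator \cite{Ya2}.

\begin{lem}\label{lem:reduce}
Let $\M=[f,f_1,\ldots,f_r]$, where $f\ne0$ is bounded and $|f(z,w)|\le A|f(z,0)|$ a.e. on $\T^2$. Suppose that the inner factor of $f(\cdot,0)$ is a Blaschke product $b$ of degree at most $d$. Then
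$$
s_{2n-1+3rd}(C_\M)\le2A\,s_n(Y).
$$
\end{lem}

\begin{proof}
Let $L$ be the closure of the set of vectors $x=P_{W'}(fg)$, where $g=g(z)\in H^2(\D)$. For such $x$ we have $x(z,0)=f(z,0)g(z)$ and $\|x\|\le\|fg\|$. Hence
\begin{equation}\label{eq:below}
\|x\|\le A\|x(\cdot,0)\|,\qquad x\in L.
\end{equation}
The space $\M_0=w\M\oplus L$ is the closure of $w\M+fH^2(\D^2)$. Since $f-f(z,0)\in wH^\infty(\D^2)$, it contains $f(z,0)\M$, and then $b\M$ by (\ref{eq:outer}). So $\M/\M_0$ is spanned by the classes of $z^jf_i$ with $j<d$, and $\dim(W'\ominus L)\le rd$.

Let $X=P_{W'}|_W$. Since $Yx=(Xx)(\cdot,0)$, inequality (\ref{eq:below}) gives $s_{n+rd}(X)\le As_n(Y)$. Let $F=P_{W'}R_z|_{W'}$. Then $F^*=R_z^*|_{W'}$ and $\Id-FF^*=XX^*$. As $(Fx)(z,0)=zx(z,0)$, we have $L\cap\ker F=0$, so $\dim\ker F\le rd$. The polar decomposition $F=V|F|$ gives
$$
\Id-F^*F=V^*XX^*V+P_{\ker F}.
$$

Finally, $\M=W\oplus zW'\oplus zw\M$ and $C_\M=P_{W'}-R_zP_{W'}R_z^*$. Thus $C_\M$ equals $X$ on $W$ and vanishes on $zw\M$, while $\|C_\M zx\|^2=\|x\|^2-\|Fx\|^2$ for $x\in W'$. Therefore $s_{n+2rd}(C_\M|_{zW'})\le As_n(Y)$. Adding the two pieces proves the lemma.
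\end{proof}

For $|a|\le1/2$, let $\mathcal C_ag(z,w)=g\big(z,\frac{a-w}{1-\bar aw}\big)$ and $\M_a=\mathcal C_a\M$. Then $\mathcal C_a^2=\Id$, $\|\mathcal C_a\|^2\le3$, and $C_{\M_a}=\mathcal C_aC_\M\mathcal C_a^*$ by \cite[Lemma 7.1]{WZZ}. Hence $s_n(C_\M)\le3s_n(C_{\M_a})$.

\begin{prop}\label{prop:reduce}
Let $\M=[f,f_1,\ldots,f_r]$. If $f\ne0$ is a polynomial of degree at most $d$ in each variable, then for some $|a|\le1/2$,
$$
s_{2n-1+3rd}(C_\M)\le C\,s_n(Y_{\M_a}),\qquad n\ge1,
$$
with $C$ depending only on $d$. If $f$ is of finite type, the same holds with $d$ and $C$ depending on $f$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $a\in\D$ such that $f(\lambda,a)=0$ for some $\lambda\in\T$ with $f(\lambda,\cdot)\not\equiv0$. At such a point, $\partial_w^jf=0\ne\partial_w^{j+1}f$ for some $j\ge0$. By the implicit function theorem, $\Omega$ is covered by countably many smooth curves, so it has no interior. If $f$ is of finite type, take $a\notin\Omega$. Then $f(\cdot,a)$ has no zeros on $\T$, and Lemma \ref{lem:reduce} applies to $\mathcal C_af\in\M_a$.

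Now let $f$ be a polynomial. By the Tarski-Seidenberg theorem, the condition $a\in\Omega$ is a Boolean combination of sign conditions on finitely many real polynomials in $a$ and the coefficients of $f$. These polynomials depend only on $d$. For the given $f$, let $G$ be the product of those which do not vanish identically in $a$. Since $\Omega$ has no interior, $G=0$ on $\Omega$.

The degree of $G$ is bounded in terms of $d$, so $\sup_\D|\nabla G|\le C\max_{|a|\le1/2}|G(a)|$ by equivalence of norms. A point $a$ where this maximum is attained has distance at least $1/C$ from $\Omega$. Factoring $f(\lambda,\cdot)$, we get $|f(\lambda,w)|\le C'|f(\lambda,a)|$ on $\T^2$, with $C'$ depending only on $d$. Apply Lemma \ref{lem:reduce} to the polynomial $(1-\bar aw)^d\mathcal C_af\in\M_a$.
\end{proof}

The last polynomial again has degree at most $d$ in each variable. The map $\mathcal C_a$ preserves finite type. It also preserves $\gamma(f)$, since it composes each $\eta$ with a real analytic function having positive derivative. So all the upper bounds need only be proved for $Y$.

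\begin{proof}[Proof of Corollary \ref{cor:cross} from the theorems]
Direct multiplication gives $[R_z^*,R_w]=-R_z^*C_\M R_w$. Put $A_z=P_\M M_z|_{\M^\perp}$ and $A_w=P_\M M_w|_{\M^\perp}$. Their ranges lie in $W$ and $W'$, and $P_WP_{W'}=P_WC_\M$. Hence $[S_z^*,S_w]=-A_z^*A_w=-A_z^*C_\M A_w$.
\end{proof}

\section{Singular values on dyadic arcs}

In this section, we prove the estimate behind all three theorems. We begin with an elementary inequality. If $I$ is an arc and $g(\lambda)=\prod_j(\lambda-z_j)$, then for $l\ge0$,
\begin{equation}\label{eq:poly}
|I|^l\sup_I|g^{(l)}|\lesssim\prod_j\big(|I|+\dist(z_j,I)\big)\lesssim\Big(\frac1{|I|}\int_I|g|^2dm\Big)^{1/2},
\end{equation}
with constants depending only on the degree. The first inequality is Leibniz's rule. The second holds because every $|\lambda-z_j|$ is $\gtrsim|I|$ on a common subset of $I$ of measure $|I|/2$. Summing over coordinates, the inequality between the outer terms extends to polynomials with values in a Hilbert space.

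Fix an arc $Q$, possibly the whole circle cut at a point. Let $\DD_N$ be its partition into $2^N$ arcs of measure $h_N=2^{-N}|Q|$. For $I\in\DD_N$ and $k\le N$, let $I_k\in\DD_{N-k}$ be the arc containing $I$. For nonnegative numbers $x_I$, write
$$
\langle x_I\rangle_N=\Big(2^{-N}\sum_{I\in\DD_N}x_I^2\Big)^{1/2},\qquad\text{and put}\qquad v_N(K)=\big\langle s_{K+1}(Y_I)\big\rangle_N.
$$

Given $K$, let $\tilde Y_I$ be the sum of the first $K$ terms of the Schmidt expansion of $Y_I$, and let $Y^{(N)}=\sum_{I\in\DD_N}\tilde Y_I$. If $I',I''$ are the halves of $I$, then $\tilde Y_{I'}+\tilde Y_{I''}-\tilde Y_I$ has range in $L^2(I)$, rank at most $3K$, and norm at most $3s_{K+1}(Y_I)$. Also $\|Y_Q-Y^{(N)}\|\le2^{N/2}v_N(K)$. Consequently, with constants depending only on $K$,
\begin{equation}\label{eq:sum}
\|Y^{(N+1)}-Y^{(N)}\|_{\Sch_1}\lesssim2^Nv_N(K),\qquad
\|Y_Q-Y^{(N)}\|_{\Sch_2}\lesssim\sum_{i\ge N}2^{i/2}v_i(K).
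\end{equation}

\begin{defi}\label{def:adm}
Let $f_\lambda\in H^\infty(\D)$, $\lambda\in Q$, be jointly continuous on $Q\times\T$. For each dyadic arc $I$, let $\omega_I>0$ and $\varphi_I\ge0$ be continuous functions on $\T$. Let $O_I$ be the outer function with $|O_I|=\omega_I$ and $O_I(0)>0$. These data are \emph{admissible}, with constants $C_0$ and $\ell\ge1$, if the following hold for all dyadic $I$ and all $\lambda\in I$.
\begin{itemize}
\item[(A1)] $f_\lambda(0)=0$, and there is a smooth $\Psi:Q\to B(H,W)$ with $\Theta(\mu)\Psi(\mu)=T_{f_\mu}$ for a.e. $\mu\in Q$.
\item[(A2)] $C_0^{-1}\le|f_\lambda|/\omega_I+\varphi_I\le C_0$ on $\T$, and $|\log(\omega_I/\omega_{I_1})|\le C_0\varphi_I$ if $I\ne Q$.
\item[(A3)] The Hankel operator with symbol $\overline{f_\lambda/O_I}$ has $\Sch_2$ norm at most $C_0$.
\item[(A4)] $|I|^{\ell+1}\sup_I\|\Psi^{(\ell+1)}\|\le C_0\|\varphi_I\|_2\min\omega_I$, the derivative being $d/d\lambda$ along $Q$.
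\end{itemize}
\end{defi}

Fix admissible data for the rest of the section. Implied constants depend only on $C_0$, $\ell$ and the integers $K,L,J,r$ occurring in the statements. Put
$$
\psi_I=\varphi_I+|1-O_I/O_{I_1}|\quad(I\neq Q),\qquad\psi_Q=\varphi_Q.
$$
We have $O_I/O_{I_1}=e^{u+i\tilde u}$, where $u=\log(\omega_I/\omega_{I_1})$ is bounded and the conjugate function satisfies $\|\tilde u\|_2\le\|u\|_2$. Hence $\|\psi_I\|_\infty\lesssim1$ and $\|\psi_I\|_2\lesssim\|\varphi_I\|_2$. Define $B_I:W\to L^2(\T^2)$ by
$$
B_Ix=|I|^{-1/2}\mathbf 1_I(z)\psi_I(w)x(z,w).
$$
By (\ref{eq:wander}) and Lemma \ref{lem:spread},
\begin{equation}\label{eq:B}
\|B_I\|\lesssim1,\qquad\|B_IY_I^*\|\lesssim|I|^{1/2}\|\varphi_I\|_2.
\end{equation}
Finally, put $e_k(I)=\|B_{I_k}Y_I^*\|+|I|^{1/2}\|\varphi_{I_k}\|_2$.

\begin{lem}\label{lem:key}
Given integers $K\ge0$ and $L\ge1$, there is $K'\ge K$, depending only on $K,L,C_0,\ell$, such that for $I\in\DD_N$ and $0\le n\le N$,
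$$
s_{K'+1}(Y_I)\lesssim\sum_{k=0}^n2^{-k}e_k(I)+2^{-Ln}s_{K+1}(Y_I).
$$
\end{lem}

\begin{proof}
Denote the sum by $e$, and put $A_I(\lambda)=\Psi(\lambda)T_{1/O_I}$. The proof has three steps.

\medskip
{\bf Step 1.} Let $b_\lambda=f_\lambda/O_I$, so that $A_I(\lambda)^*=T_{\bar b_\lambda}\Theta(\lambda)$ a.e. Since $\|\bar b_\lambda u\|^2=\|T_{\bar b_\lambda}u\|^2+\|\mathsf H_{\bar b_\lambda}u\|^2$ for $u\in H$, condition (A2) and (\ref{eq:wander}) give
$$
\|x\|^2\lesssim\sup_{\mu\in I}\|A_I(\mu)^*x\|^2+\|B_Ix\|^2+\frac1{|I|}\int_I\|\mathsf H_{\bar b_\lambda}\Theta(\lambda)x\|^2dm(\lambda),\qquad x\in W.
$$
By (A3), the last term is a positive quadratic form of trace at most $C_0^2$. It can therefore be absorbed into the left side on a subspace $W_0$ of codimension at most $K_0$, where $K_0$ depends only on $C_0$. Thus
\begin{equation}\label{eq:frame}
\|x\|\lesssim\sup_{\mu\in I}\|A_I(\mu)^*x\|+\|B_Ix\|,\qquad x\in W_0.
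\end{equation}

{\bf Step 2.} Write $A_I=\sum_{k=0}^nG_k$, where $G_n=A_{I_n}$ and $G_k=A_{I_k}-A_{I_{k+1}}$ for $k<n$. For a.e. $\lambda\in I_k$, (A2) gives
$$
\|G_k(\lambda)^*x\|\lesssim\|\psi_{I_k}\Theta(\lambda)x\|\quad(k<n),\qquad\|G_n(\lambda)\|\lesssim1\quad(k=n).
$$
Fix $\mu\in I$ and expand
$$
G_k(\lambda)=\sum_{l=0}^\ell\Big(\frac{\lambda-\mu}{|I_k|}\Big)^lG_{k,l}+E_k(\lambda).
$$
By (A4), $\|E_k\|\lesssim\|\varphi_{I_k}\|_2$ on $I_k$, and $\|E_k\|\lesssim2^{-k}\|\varphi_{I_k}\|_2$ on $I$. Applying (\ref{eq:poly}) on $I_k$, we obtain
$$
\|G_{k,l}^*x\|\lesssim\|B_{I_k}x\|+\|\varphi_{I_k}\|_2\|x\|\quad(k<n),\qquad\|G_{n,l}\|\lesssim1.
$$
In particular, $\|G_{k,l}^*Y_I^*\|\lesssim e_k(I)$ for $k<n$.

By (A1), $\Psi(\lambda)^*y(\lambda)=T_{f_\lambda}^*1=0$, so $G_k(\lambda)^*y(\lambda)=0$ a.e. Multiply by $g\in L^2(I)$ and integrate. With $\zeta_\mu(\lambda)=(\bar\lambda-\bar\mu)/|I|$, this gives
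$$
G_k(\mu)^*Y_I^*g=-\sum_{l=1}^\ell2^{-kl}G_{k,l}^*Y_I^*(\zeta_\mu^lg)-\int_Ig\,E_k^*y\,dm.
$$
Let $\zeta$ be one fixed $\zeta_\mu$. It is bounded by $2\pi$ on $I$, and every other $\zeta_\mu$ differs from it by a bounded constant. Summing over $k$ and using (\ref{eq:frame}), we get
\begin{equation}\label{eq:step}
\|Y_I^*g\|\lesssim e\|g\|+2^{-n}\max_{0\le l\le\ell}\|Y_I^*(\zeta^lg)\|\qquad\text{whenever }Y_I^*g\in W_0.
\end{equation}

{\bf Step 3.} For $0\le j\le L\ell$, require that $Y_I^*(\zeta^jg)\in W_0$ and that $\zeta^jg$ be orthogonal to the first $K$ eigenvectors of $Y_IY_I^*$. These are at most $K'=(L\ell+1)(K_0+K)$ linear conditions on $g$. Put $u_i=\max_{j\le i\ell}\|Y_I^*(\zeta^jg)\|$. By (\ref{eq:step}), $u_i\lesssim e\|g\|+2^{-n}u_{i+1}$ for $i<L$, while $u_L\lesssim s_{K+1}(Y_I)\|g\|$. The resulting bound for $u_0$ proves the lemma.
\end{proof}

Inserting (\ref{eq:B}) directly into Lemma \ref{lem:key} would lose a logarithm. The next lemma removes it.

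\begin{lem}\label{lem:absorb}
Let $J\ge1$. Suppose that $\langle\|\varphi_I\|_2\rangle_N\le\Lambda h_N^{1/2}$ and $v_N(K)\le V$ for all $N\ge N_0$. Then, with $K'$ as in Lemma \ref{lem:key} for $L=8J+10$,
$$
v_N(K')\lesssim\Lambda h_N+2^{-(J+1)(N-N_0)}V,\qquad N\ge N_0.
$$
\end{lem}

\begin{proof}
We may assume $\Lambda>0$. Write $N=N_0+n$, and put
$$
a_n=\frac{v_N(K')}{\Lambda h_N},\qquad \bar a_n=\sum_{i\ge0}2^{-i/2}a_{n+i},\qquad R=\frac V{\Lambda h_{N_0}}.
$$
We must show that $a_n\lesssim1+2^{-Jn}R$.

Let $k\le n$. Since $\|B_{I_k}Y_I^*\|\le\|B_{I_k}Y_{I_k}^*\|$, (\ref{eq:B}) gives $\langle e_k(I)\rangle_N\lesssim\Lambda h_{N-k}$. For a second bound, split each $Y_{I'}$ after $K'$ terms of its Schmidt expansion. This gives
$$
\sum_{I\in\DD_N}\|B_{I_k}Y_I^*\|^2\le\sum_{I'\in\DD_{N-k}}\|B_{I'}Y_{I'}^*\|_{\Sch_2}^2
\lesssim\sum_{I'\in\DD_{N-k}}\|B_{I'}Y_{I'}^*\|^2+\|Y_Q-Y^{(N-k)}\|_{\Sch_2}^2.
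$$
By (\ref{eq:sum}) and (\ref{eq:B}), it follows that $\langle e_k(I)\rangle_N\lesssim2^{-k/2}\Lambda h_{N-k}(1+\bar a_{n-k})$. Now apply Lemma \ref{lem:key} with $\lfloor n/2\rfloor$ in place of $n$. We obtain
\begin{equation}\label{eq:rec}
a_n\lesssim\sum_{0\le k\le n/2}\min\big\{1,\,2^{-k/2}(1+\bar a_{n-k})\big\}+2^{-4(J+1)n}R.
\end{equation}

Fix $n_*\ge0$. The sum in (\ref{eq:rec}) is at most $n+1$. So if $R\ge2^{(J+1)n_*}$, then $a_{n_*}\lesssim2^{-Jn_*}R$, as required.

Otherwise, the last term of (\ref{eq:rec}) is at most $1$ for $n\ge n_*/4$. In that range $a_n\lesssim n+1$, and hence
$$
A=\sup_{n\ge n_*/4}2^{-|n-n_*|/4}a_n<\infty.
$$
The terms with $n<n_*/2$ are $\lesssim(n_*+1)2^{-n_*/8}\lesssim1$. If $n\ge n_*/2$ and $k\le n/2$, then $n-k\ge n_*/4$, so $\bar a_{n-k}\lesssim2^{(|n-n_*|+k)/4}A$. For any $k_0\ge1$, use the first entry of the minimum when $k<k_0$ and the second when $k\ge k_0$. This yields
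$$
A\le Ck_0+C2^{-k_0/4}A,
$$
with $C$ independent of $k_0$ and $n_*$. Choosing $k_0$ large gives $a_{n_*}\le A\lesssim1$.
\end{proof}

\begin{prop}\label{prop:dyadic}
Let $J\ge1$ and $\Lambda_j,\delta_j\ge0$ for $1\le j\le r$. Suppose that
$$
\langle\|\varphi_I\|_2\rangle_N\le h_N^{1/2}\sum_{j:\,\delta_j\le h_N}\Lambda_j,\qquad N\ge0.
$$
Then for some $K$ depending only on $C_0,\ell,J,r$, and with the convention $h/0=\infty$,
$$
v_N(K)\lesssim|Q|^{1/2}\Big(\frac{h_N}{|Q|}\Big)^{J+1}+\sum_{j=1}^r\Lambda_jh_N\min\Big\{1,\frac{h_N}{\delta_j}\Big\}^J,\qquad N\ge0.
$$
\end{prop}

\begin{proof}
Indices with $\delta_j>|Q|$ may be dropped, so assume $|Q|\ge\delta_1\ge\cdots\ge\delta_r$. Let $E_i(h_N)$ be the right side with the minimum replaced by $1$ for $j>i$. We show by induction that $v_N(K_i)\lesssim E_i(h_N)$ for suitable $K_i$.

For $i=0$, use Lemma \ref{lem:absorb} with $N_0=K=0$ and $V=|Q|^{1/2}$. For $i\ge1$, we have $E_i(h_N)=E_{i-1}(h_N)$ unless $h_N<\delta_i$. If $\delta_i>0$, let $N_0$ be the first such level, so that $h_{N_0}\ge\delta_i/2$. Since $E_{i-1}$ is increasing, Lemma \ref{lem:absorb} gives, for $N\ge N_0$,
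$$
v_N(K_i)\lesssim\sum_{j>i}\Lambda_jh_N+(h_N/h_{N_0})^{J+1}E_{i-1}(h_{N_0})\lesssim E_i(h_N).
$$
This completes the induction.
\end{proof}

\section{Weak trace class for submodules containing a nonzero polynomial}

In this section, Theorems \ref{thm:main} and \ref{thm:smooth} are proved. By Proposition \ref{prop:reduce}, they follow from the next result, in which $\M$ need not be finitely generated.

\begin{thm}
If $\M$ contains a nonzero polynomial of degree at most $d$ in each variable, then $s_n(Y)\le C/n$, with $C$ depending only on $d$. If $\M$ contains a function of finite type, then $s_n(Y)=O(1/n)$.
\end{thm}

\begin{proof}
{\bf Step 1.} Let $p\in\M$ be the polynomial. Remove the factors $w-\tau$ with $\tau\in\T$, and multiply by $w$. Then $p(z,0)=0$, and $p(\cdot,w)\not\equiv0$ for every $w\in\T$. Take $Q=\T$, $f_\lambda=p(\lambda,\cdot)$, and
\begin{equation}\label{eq:weights}
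\omega_I(w)^2=\frac1{|I|}\int_I|p(\lambda,w)|^2dm(\lambda),\qquad
\varphi_I(w)=|I|+\sup_{\lambda,\mu\in I_1}\frac{|p(\lambda,w)-p(\mu,w)|}{\omega_{I_1}(w)},
\end{equation}
where $I_1$ means $Q$ when $I=Q$.

Fix $w\in\T$, and let $z_j$ be the zeros of $p(\cdot,w)$. By (\ref{eq:poly}) and the product rule,
\begin{equation}\label{eq:doubling}
\sup_I|p(\cdot,w)|\asymp\omega_I(w)\asymp\omega_{I_1}(w),\qquad
\varphi_I(w)\lesssim|I|+\sum_j\frac{|I|}{|I|+\dist(z_j,I)}.
\end{equation}
For $\lambda\in I$, the three numbers $|p(\lambda,w)|$, $\omega_I(w)$ and $\omega_{I_1}(w)$ differ by at most $\varphi_I(w)\omega_{I_1}(w)$. This proves (A2).

By the Fej\'er-Riesz theorem, $O_I$ is a polynomial of degree at most $d+1$. So $f_\lambda/O_I$ is a uniformly bounded rational function of degree at most $d+1$. The Hankel operator in (A3) thus has rank at most $d+1$, and (A3) follows. Lemma \ref{lem:Psi} gives (A1), and also (A4) with $\ell=d+1$. All constants depend only on $d$.

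By (\ref{eq:doubling}), $\sum_{I\in\DD_N}\varphi_I(w)^2\lesssim1$ for every $w$. Hence $\langle\|\varphi_I\|_2\rangle_N\lesssim2^{-N/2}$. Proposition \ref{prop:dyadic}, with $J=r=1$ and $\delta_1=0$, gives $v_N(K)\lesssim2^{-N}$. By (\ref{eq:sum}), $\|Y_Q-Y^{(N)}\|_{\Sch_2}\lesssim2^{-N/2}$. Since $Y^{(N)}$ has rank at most $K2^N$,
$$
s_{(K+1)2^N}(Y_Q)\le s_{2^N}(Y_Q-Y^{(N)})\lesssim2^{-N}.
$$

{\bf Step 2.} Let $f\in\M$ be of finite type. Multiplying by $w$, assume $f(z,0)=0$. By compactness, it suffices to treat $Y_Q$ for a small arc $Q$ around a given $\sigma\in\T$.

We use the Malgrange preparation theorem \cite[Theorem 7.5.5]{Ho} in Cayley coordinates. It says that a smooth function on $\T^2$, vanishing at a point to finite order in one variable, is locally a smooth zero-free function times a monic polynomial in that variable. The degree is the order of vanishing, and the coefficients are smooth in the other variable.

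Apply this in $w$ at the finitely many zeros of $f(\sigma,\cdot)$ on $\T$, and multiply the resulting polynomials. For small $Q$ we get $f=Up$ on $\overline Q\times\T$, where $U$ is smooth and zero-free, and $p$ is a polynomial in $w$ with smooth coefficients. Next apply it in $z$ at the points of $\{\sigma\}\times\T$. After shrinking $Q$, for each $w\in\T$ we have
$$
p(\lambda,w)=u_w(\lambda)\prod_j(\lambda-z_j),\qquad\lambda\in Q.
$$
Here the number of factors is at most some fixed $\ell\ge1$, and $u_w$, $1/u_w$, $u_w'$ are bounded uniformly in $w$.

Take $f_\lambda=f(\lambda,\cdot)$, and define the weights by (\ref{eq:weights}). Then (\ref{eq:doubling}) still holds, and hence so does (A2). Condition (A1) is Lemma \ref{lem:Psi}. Condition (A4) follows from $\omega_I\gtrsim|I|^\ell$ and $\varphi_I\ge|I|$. Finally, $b=p(\lambda,\cdot)/O_I$ is bounded and rational of bounded degree, so with $U=U(\lambda,\cdot)$,
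$$
\|\mathsf H_{\overline{Ub}}\|_{\Sch_2}\le\|\mathsf H_{\bar U}\|_{\Sch_2}\|b\|_\infty+\|U\|_\infty\|\mathsf H_{\bar b}\|_{\Sch_2}\lesssim1.
$$
This is (A3), and the proof ends as in Step 1.
\end{proof}

\section{Contact with the torus vs. decay of singular values}

In this section, we prove Theorem \ref{thm:exact}(1). Theorem \ref{thm:smooth} covers $\gamma\le1$. So let $1<\gamma\le\gamma(f)$ be finite, and put $q=1/\gamma$. As before, we may assume that $f$ is of finite type and $f(z,0)=0$, and it suffices to estimate $Y$.

By compactness, we need only consider a short arc on either side of each point of $\T$. Using a rotation and the symmetry $g\mapsto\overline{g(\bar z,\bar w)}$, we take this arc to be $\{e^{it}:0<t<t_0\}$. By the theorems of Weierstrass and Puiseux,
\begin{equation}\label{eq:roots}
f(e^{it},w)=U(t,w)\prod_j\big(w-a_j(t)\big),
\end{equation}
where $U$ is holomorphic and zero-free near $\{0\}\times\overline\D$, and the $a_j$ are convergent Puiseux series with $|a_j(0)|\le1$. Each root with $|a_j(0)|=1$ defines a half-branch, with exponents $\alpha_j,\beta_j$. If $|a_j(0)|<1$, put $\alpha_j=\beta_j=0$.

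Call a root \emph{exterior} if $\beta_j>\alpha_j$ and it is not tangent from inside. For such a root, $c<0$ and $\im\eta\le0$ on the positive axis. In a small sector about that axis, $\operatorname{Re}\eta'(t)\le-c'|t|^{\alpha_j-1}$ with $c'>0$. Integrating vertically, we find an integer $C$ such that in this sector,
\begin{equation}\label{eq:ext}
|a_j(t)|-1\gtrsim(\im t)^{C},\qquad\im t\ge0.
\end{equation}
Every other root has $\beta_j<\infty$ and satisfies, for small $t>0$,
\begin{equation}\label{eq:kept}
|a_j'(t)|\lesssim t^{\alpha_j-1},\qquad\dist(a_j(t),\T)\gtrsim t^{\beta_j},\qquad2(\beta_j-\alpha_j)\le q(2\beta_j-\alpha_j+1).
\end{equation}
Let $p_t(w)$ be the product of $w-a_j(t)$ over the roots which are not exterior. Note that $p_t(0)=0$. The following lemma allows us to discard the exterior roots.

\begin{lem}\label{lem:discard}
For small $t_0$, there are a constant $C$ and a smooth $\tilde\Psi:(0,t_0)\to B(H,W)$ such that $\Theta(e^{it})\tilde\Psi(t)=T_{p_t}$ a.e. and $\|\tilde\Psi^{(l)}(t)\|\le C_lt^{-C-l}$ for all $l\ge0$.
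\end{lem}

\begin{proof}
Put $g_t=f(e^{it},\cdot)/p_t$, and $g_{t,\rho}(w)=g_t(\rho w)$ for $0<\rho<1$. Fix $c_1>0$ so that the disc $\Delta=\{|t-s|<c_1s\}$ lies well inside the sector for all small $s>0$. By (\ref{eq:ext}), there is an integer $k$ such that $|g_t|\gtrsim(\im t)^k$ on $\overline\D$ for $t$ in the upper half $\Delta_+$. For real $t$ we have $|g_t|\lesssim|g_{t,\rho}|$ on $\T$, because $|a-w|\le2|a-\rho w|$ when $|a|\ge1=|w|$.

Let $\Psi$ be as in Lemma \ref{lem:Psi}. For unit vectors $u\in H$ and $x\in W$, put
$$
F_\rho(t)=\big\langle\Psi(e^{it})(u/g_{t,\rho}),x\big\rangle,\qquad t\in\Delta_+.
$$
This is a bounded holomorphic function, and $|F_\rho(t)|\lesssim(\im t)^{-k}$ uniformly in $\rho$. Its boundary values on the diameter are $\langle p_tu\,g_t/g_{t,\rho},\Theta(e^{it})x\rangle$, which are uniformly bounded. The maximum principle, applied to $((t-s)^2-c_1^2s^2)^kF_\rho(t)$, gives $|F_\rho|\lesssim s^{-2k}$ for $|t-s|<c_1s/2$. Letting $\rho\to1$, we get a holomorphic function on this smaller half-disc, with the same bound and with boundary values $\langle p_tu,\Theta(e^{it})x\rangle$.

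On the lower half-disc, $\langle p_tu,\Theta(e^{i\bar t})x\rangle$ is bounded and holomorphic, and has the same boundary values. By Morera's theorem, the two functions continue each other. Thus $\tilde\Psi(t)=\Theta(e^{it})^*T_{p_t}$ extends holomorphically to $|t-s|<c_1s/2$, with norm $\lesssim s^{-2k}$. Cauchy's estimates give the bounds on its derivatives.

Finally, $p_tu=\lim_{\rho\to1}f(e^{it},\cdot)u/g_{t,\rho}$ lies in the closed range of the isometry $\Theta(e^{it})$. Hence $\Theta\tilde\Psi=T_{p_t}$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(1)]
Fix an integer $J>2/q$. Let $s$ run through the small powers of $2$, and divide $\{e^{it}:s\le t\le2s\}$ into $\lceil s^{-q/2}\rceil$ equal arcs $Q$. Then $|Q|\asymp s^{1+q/2}$. All constants below are independent of $s$ and $Q$, and $j$ runs through the roots which are not exterior.

\medskip
{\bf Step 1.} We construct admissible data on $Q$, with $f_{e^{it}}=p_t$. Put
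$$
\Lambda_j=s^{(\alpha_j-1)/2},\qquad\delta_j=c_2s^{\beta_j-\alpha_j+1},
$$
where $c_2>0$ is a small constant. For a dyadic $I\subset Q$, let $I^j$ be the smallest dyadic arc containing $I$ with $|I^j|\ge\delta_j$; if there is none, let $I^j=Q$. Let $a_{I,j}$ be the value of $a_j$ at the center of $I^j$. Define
$$
\omega_{I,j}(w)=\big(|w-a_{I,j}|^2+\Lambda_j^4|I^j|^2\big)^{1/2},\qquad\omega_I=\prod_j\omega_{I,j},
$$
$$
\varphi_I=|I|^{J+1/2}+\sum_{j:\,\delta_j\le|I|}\frac{\Lambda_j^2|I|}{\omega_{I,j}}.
$$

Let $e^{it}\in I$ and $w\in\T$. By (\ref{eq:kept}), $|w-a_j(t)|$ and $\omega_{I,j}(w)$ differ by $O(\Lambda_j^2|I^j|)$. There are two cases.
\begin{itemize}
\item If $|I|<\delta_j$, then $\Lambda_j^2|I^j|\le2c_2s^{\beta_j}$. For small $c_2$ this gives $|w-a_j(t)|\asymp\omega_{I,j}(w)$. Moreover, $\omega_{I,j}=\omega_{I_1,j}$.
\item If $|I|\ge\delta_j$, then $I^j=I$. Both $\omega_{I,j}$ and $\omega_{I_1,j}$ are at least $\Lambda_j^2|I|$, and they differ by $O(\Lambda_j^2|I|)$.
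\end{itemize}
These facts give (A2). Condition (A3) follows because $p_t/O_I$ is rational of bounded degree, and (A1) is Lemma \ref{lem:discard}. Since $\omega_I\gtrsim s^{\sum\beta_j}$, that lemma also gives
$$
|I|^{\ell+1}\sup_I\|\tilde\Psi^{(\ell+1)}\|\big/\min\omega_I\lesssim(|I|/s)^{\ell+1}s^{-C'},
$$
with $C'$ independent of $\ell$. As $|I|\lesssim s^{1+q/2}$, the right side is $\lesssim|I|^{J+1/2}$ for a sufficiently large fixed $\ell$. This proves (A4).

\medskip
{\bf Step 2.} We have $\int_\T\rho^2(|w-a|^2+\rho^2)^{-1}dm(w)\lesssim\rho$ for all $a\in\mathbb C$ and $\rho>0$. Therefore
$$
\|\varphi_I\|_2\lesssim|I|^{1/2}\Big(|I|^J+\sum_{j:\,\delta_j\le|I|}\Lambda_j\Big).
$$
Fix $h=h_N$. The term $|I|^J$ is at most $1$ if $|I|\ge h^{1/2}$, and at most $h^{J/2}$ otherwise. So Proposition \ref{prop:dyadic} applies once we add the two pairs $(\Lambda,\delta)=(1,h^{1/2})$ and $(h^{J/2},0)$. At level $N$ these contribute $O(h^{J/2})$. Hence, for a fixed $K$,
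$$
v_N(K)\lesssim E(h_N),\qquad E(h):=|Q|^{1/2}\Big(\frac h{|Q|}\Big)^{J/2}+\sum_j\Lambda_jh\min\Big\{1,\frac h{\delta_j}\Big\}^J.
$$

{\bf Step 3.} For $\kappa>0$, the functional
$$
\Phi(T)=\sum_n\min\{s_n(T),\kappa\}=\inf_R\big(\kappa\rank R+\|T-R\|_{\Sch_1}\big)
$$
is subadditive and lower semicontinuous in norm. Write $Y_Q=Y^{(0)}+\sum_N(Y^{(N+1)}-Y^{(N)})$. The $N$th difference has rank $\lesssim2^N$, so (\ref{eq:sum}) gives
$$
\sum_s\sum_Q\Phi(Y_Q)\lesssim\sum_s\sum_{N\ge0}\frac s{h_N}\min\{\kappa,E(h_N)\}.
$$
We treat the terms of $E$ separately, using $\min\{\kappa,x\}\le\kappa^{1-\theta}x^\theta$ for $0<\theta<1$.

For the first term take $\theta=q$. Since $Jq>2$, it contributes at most a constant times
$$
\kappa^{1-q}\sum_ss|Q|^{q/2-1}\asymp\kappa^{1-q}\sum_ss^{q^2/4}\lesssim\kappa^{1-q}.
$$
For the $j$th term put $\mu_s=\Lambda_j\delta_j=c_2s^{(2\beta_j-\alpha_j+1)/2}$. By (\ref{eq:kept}), $s/\delta_j\lesssim\mu_s^{-q}$. For fixed $\theta\in[q/2,1)$, the sum over $N$ decays geometrically on both sides of $h_N=\delta_j$. It is therefore
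$$
\lesssim(s/\delta_j)\kappa^{1-\theta}\mu_s^\theta\lesssim\kappa^{1-q}(\mu_s/\kappa)^{\theta-q}.
$$
Take $\theta=q/2$ if $\mu_s>\kappa$, and $\theta=(1+q)/2$ otherwise. The numbers $\mu_s$ form a geometric sequence, so the sum over $s$ is $\lesssim\kappa^{1-q}$.

Thus on the arc under consideration, at most $O(\kappa^{-q})$ singular values exceed $\kappa$. This is the required estimate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace} from Theorem \ref{thm:exact}]
Only the last assertion needs an argument. If $\gamma(f)=1$, there is a half-branch with $\beta=\infty$ and $\epsilon c>0$. It lies on $\T^2$, and replacing $t$ by $t+i\epsilon\rho$ with small $\rho>0$ moves its points into $Z(f)\cap\D^2$. So the intersection in question is infinite.

Suppose that $\gamma(f)>1$. By (\ref{eq:roots}), (\ref{eq:ext}) and (\ref{eq:kept}), no point $(e^{it},w)\in\T^2$ with small $t>0$ is a limit of zeros in $\D^2$. Only finitely many zeros lie over $t=0$. Compactness now shows that the intersection is finite.
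\end{proof}

\section{Examples}

In this section, we show that the results above are sharp. Examples \ref{ex:tangent} and \ref{ex:toral} prove the lower bound in Theorem \ref{thm:exact}(2). Both use the following observation.

\begin{lem}\label{lem:corner}
Let $E_1=\Id-M_w^dM_w^{*d}$ and $E_2=\Id-M_z^dM_z^{*d}$. Then $s_{d^2n+1}(E_1P_{\M^\perp}E_2)\le d^2s_n(C_\M)$.
\end{lem}

\begin{proof}
By telescoping, $E_1P_\M E_2=\sum_{0\le i,j<d}E_1M_{z^iw^j}C_\M M_{z^iw^j}^*E_2$. Moreover, $E_1E_2$ has rank $d^2$.
\end{proof}

\begin{exam}\label{ex:tangent}
Suppose that $1<\gamma(f)<\infty$, and take a half-branch attaining the minimum. By symmetry, assume $\epsilon=1$. Write $\im\eta(t)\sim c't^\beta$. Since $c>0$ or $c'>0$, there is $\rho>0$ with $c'+\rho c\alpha>0$. On the curve $t=x+i\rho x^{\beta-\alpha+1}$, as $x\downarrow0$,
$$
\im\eta(t)\sim(c'+\rho c\alpha)x^\beta,\qquad\frac d{dx}\operatorname{Re}\eta(t)\sim c\alpha x^{\alpha-1}.
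$$
For large $k$, let $t_k$ be the point with $x=x_k=k^{-1/(\beta-\alpha)}$. Put $(z_k,w_k)=(\sigma e^{it_k},\tau e^{i\eta(t_k)})\in Z(f)\cap\D^2$. The arguments of $z_k$ and of $w_k$ are monotone, and
$$
|\arg(z_{k+1}/z_k)|\asymp1-|z_k|\asymp x_k^{\beta-\alpha+1},\qquad|\arg(w_{k+1}/w_k)|\asymp1-|w_k|\asymp x_k^\beta.
$$
So both sequences are separated and satisfy the Carleson measure condition. By Carleson's theorem \cite[Chapter VII]{Ga}, they are interpolating. In particular, their normalized Szeg\H o kernels $u_k(z)$ and $v_k(w)$ form Riesz sequences.

Let $B$ be the Blaschke product with zeros $z_k$, choose $\phi\in H^\infty$ with $\phi(z_k)=w_k$, and set
$$
\M=[B(z),\,w-\phi(z)].
$$
The elements of $[B]^\perp$ are the sums $\sum u_k\otimes g_k$ with $\sum\|g_k\|^2<\infty$. Such a sum is annihilated by $M_{w-\phi}^*$ exactly when $g_k\in\mathbb Cv_k$ for all $k$. Hence $\{u_k\otimes v_k\}$ is a Riesz basis of $\M^\perp$, and $f\in\M$.

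Let $V,V_1,V_2$ map the standard basis of $\ell^2$ to $u_k\otimes v_k$, $u_k$ and $v_k$. Let $D_1,D_2$ be diagonal, with entries $(1-|w_k|^2)^{1/2}$ and $(1-|z_k|^2)^{1/2}$. For $d=1$,
$$
E_1P_{\M^\perp}E_2=V_1D_1(V^*V)^{-1}D_2V_2^*.
$$
Here $V_1,V_2$ are left invertible, and $(V^*V)^{-1}\ge\|V\|^{-2}$. Compress the three middle factors to the coordinates $n\le k<2n$. This gives
$$
s_n(E_1P_{\M^\perp}E_2)\gtrsim x_n^{(2\beta-\alpha+1)/2}=n^{-\gamma(f)}.
$$
By Lemma \ref{lem:corner}, $s_n(C_\M)\gtrsim n^{-\gamma(f)}$.
\end{exam}

\begin{exam}\label{ex:toral}
Suppose that $\gamma(f)=1$. The second Cousin problem is solvable on a bidisk, so there is a function $f_0$, holomorphic near $\overline\D^2$, which vanishes exactly on $Z(f)$ with multiplicity one. Then $f\in\M:=[f_0]$. We show that $s_n(C_\M)\gtrsim1/n$.

Consider a generic point of a half-branch with $\beta=\infty$ and $\epsilon c>0$. Near it, $Z(f_0)$ is a graph $w=a(z)$, and both partial derivatives of $f_0$ are nonzero. On a short arc $\Gamma\subset\T$ we have $|a|=1$ and $za'/a>0$. For $\sigma\in\Gamma$ and small $h>0$, put $\tau=a(\sigma)$, $\kappa=\sigma a'(\sigma)/\tau$, and
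$$
u(z)=\frac h{1+h-\bar\sigma z},\qquad v(w)=\frac{\kappa h}{1+\kappa h-\bar\tau w},\qquad k_\sigma=\frac{uv}h.
$$
Then $\|k_\sigma\|\asymp1$, and $k_\sigma$ is a multiple of the reproducing kernel at $\big(\frac\sigma{1+h},\frac\tau{1+\kappa h}\big)$. Since $a\big(\frac\sigma{1+h}\big)=\frac\tau{1+\kappa h}+O(h^2)$, we have $\dist(k_\sigma,\M^\perp)=O(h)$.

By Weierstrass preparation, we can divide $f_0$ by a function of $w$, holomorphic and zero-free on $\overline\D$, to obtain $g\in\M$ with $g(\sigma,w)=(1-\bar\tau w)b(w)$. Here $b$ is a polynomial of degree less than a fixed $d$, and $b(\tau)=1$. Write
$$
g=(1-\bar\tau w)b(w)-\kappa(1-\bar\sigma z)e(z,w).
$$
If $\Gamma$ is short, then $b$ and $e$ are bounded and Lipschitz, uniformly in $\sigma$. Differentiating $g(z,a(z))=0$ gives $e(\sigma,\tau)=1$. A direct calculation shows that
$$
u^2b-uv\big(ub+(1-u)e\big)=\frac{u^2v}{\kappa h}\,g\in\M.
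$$
Moreover,
$$
|uv|\,|ub+(1-u)e-1|\lesssim|uv|\big(|z-\sigma|+|w-\tau|\big)\lesssim h(|u|+|v|).
$$
So $F_\sigma=u^2b/h$ lies in the range of $E_1$, and $\|P_{\M^\perp}F_\sigma-k_\sigma\|=O(h^{1/2})$. Interchanging the variables, and enlarging $d$ if necessary, we get $F'_\sigma$ in the range of $E_2$ with the same property.

Take $n$ equally spaced points $\sigma_j\in\Gamma$, and let $h=1/(Ln)$. The explicit formulas give
$$
|\langle k_{\sigma_i},k_{\sigma_j}\rangle|+h|\langle F_{\sigma_i},F_{\sigma_j}\rangle|+h|\langle F'_{\sigma_i},F'_{\sigma_j}\rangle|\lesssim(1+L|i-j|)^{-2}.
$$
For large $L$, the Gram matrix of the $k_{\sigma_j}$ is therefore bounded above and below. The matrix $(\langle P_{\M^\perp}F'_{\sigma_i},F_{\sigma_j}\rangle)$ differs from it in norm by $O((nh)^{1/2})=O(L^{-1/2})$. So it too is bounded below, once a large $L$ is fixed. The Gram matrices of the $F_{\sigma_j}$ and of the $F'_{\sigma_j}$ have norm $O(1/h)$. Hence $s_n(E_1P_{\M^\perp}E_2)\gtrsim h\asymp1/n$, and Lemma \ref{lem:corner} gives the claim.
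\end{exam}

\begin{exam}\label{ex:values}
From the definition, $\gamma(z-w)=1$, $\gamma(2w-z-1)=2$ and $\gamma(1-z-w)=\infty$. For $p=2zw-z-w$, the only zero on $\T^2$ is $(1,1)$. There $\eta(t)=-\epsilon t+it^2+O(t^3)$, so $\gamma(p)=2$. On the other hand, $\theta=p/(2-z-w)$ is inner and $2-z-w$ is cyclic. Thus $[p]=\theta H^2(\D^2)$, and $C_{[p]}$ has rank one. The rate $n^{-2}$ appears only on passing to larger submodules.
\end{exam}

The last example shows that finite type cannot be dropped from Theorem \ref{thm:smooth}. It is an inner sequence based submodule, and the computation of its core operator is that of Seto and Yang \cite{SY}.

\begin{exam}\label{ex:smooth}
Let $t_k\in(0,1)$, $k\ge1$, be distinct, with $\sum t_k^2<\infty$. Put $z_k=(1-t_k^2)^{1/2}$, $b_k=\frac{z_k-z}{1-z_kz}$ and $B_j=\prod_{k>j}b_k$. Consider
$$
\M=\bigoplus_{j\ge0}B_j(z)H^2(\D)\,w^j.
$$
On the $j$th summand, $j\ge1$, the core operator is the difference of the projections onto $\mathbb CB_jw^j$ and $\mathbb CB_{j-1}w^j$. Since $\langle B_{j-1},B_j\rangle=z_j$, the nonzero eigenvalues of $C_\M$ are $1$ and $\pm t_j$.

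Let $G(z)=\exp(-(1-z)^{-1/2})$. This function is outer and vanishes to infinite order at $1$. Set
$$
f_1=GB_0,\qquad f_2=G\sum_{k\ge1}2^{-k}(B_0/b_k)w^k.
$$
Since $|1-z|\le2|1-z_kz|$ on $\overline\D$, the $l$th derivative of any subproduct of $B_0$ is $O(|1-z|^{-2l})$, uniformly. Hence $f_1,f_2\in A^\infty\cap\M$.

Remove $G$ by (\ref{eq:outer}), and multiply the second function by $B_0/b_k$. This shows that $[f_1,f_2]$ contains $B_0$ and $(B_0/b_k)^2w^k$. By Beurling's theorem, it then contains $(B_0/b_k)w^k$ for all $k$, and hence $B_jw^j$ for all $j$. Therefore $\M=[f_1,f_2]$.
\end{exam}

\end{document}
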